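\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem{prop}[sat]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\CM}{\mathcal M}
\newcommand{\CT}{\mathcal T}
\DeclareMathOperator{\Map}{PMap}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

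\title{Holomorphic maps between moduli spaces via homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Pool and Souto on holomorphic maps $\CM_{g,r}\to\CM_{g',r'}$. It needs no classification of homomorphisms between mapping class groups, and it works for $g\ge4$ and $g'\le 2^{g-1}-2$.
\end{abstract}
\maketitle

\section{Introduction}

This note is concerned with the rigidity of the moduli space $\CM_{g,r}$ of genus $g$ Riemann surfaces with $r$ labelled points. We regard it as an orbifold, the quotient of Teichm\"uller space $\CT_{g,r}$ by the pure mapping class group $\Map_{g,r}$. A holomorphic map $F:\CM_{g,r}\to\CM_{g',r'}$ is thus given by a homomorphism $F_*:\Map_{g,r}\to\Map_{g',r'}$ together with an $F_*$-equivariant holomorphic map $\tilde F:\CT_{g,r}\to\CT_{g',r'}$, the pair being defined up to the action of $\Map_{g',r'}$. We call $F$ {\em forgetful} if it has the form
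$$(C;x_1,\dots,x_r)\mapsto(C;x_{i_1},\dots,x_{i_{r'}})$$
for distinct indices $i_1,\dots,i_{r'}$.

Antonakoudis, Aramayona and Souto \cite{AAS} showed that there are no other non-constant holomorphic maps when $g\ge6$ and $g'\le2g-2$. De Pool and Souto \cite{DS} extended this to $g\ge4$ and $g'\le3\cdot2^{g-3}$. We give a simpler proof of their theorem, in a range which contains theirs because $3\cdot2^{g-3}\le2^{g-1}-2$ for $g\ge4$:

\begin{sat}\label{main}
Let $g\ge4$, $g'\le2^{g-1}-2$ and $r,r'\ge0$. If $F:\CM_{g,r}\to\CM_{g',r'}$ is holomorphic and not constant, then $g'=g$, $r'\le r$, and $F$ is forgetful.
\end{sat}

The admissible range of $g'$ cannot grow faster than exponentially: the mod $2$ homology cover defines a non-constant map $\CM_{g,1}\to\CM_{g',1}$ with $g'=2^{2g}(g-1)+1$.
\medskip

The proof in \cite{DS} has three parts. De Pool's theorem \cite{DP} lists all homomorphisms $\Map_{g,r}\to\Map_{g',r'}$ in the given range. An energy argument in the Weil-Petersson metric shows that $F_*$ is irreducible (compare also \cite{Shiga}), and this singles out the forgetful homomorphisms in the list. Finally, a rigidity theorem from \cite{AAS} recovers $F$ from $F_*$.

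We use none of these three results. Instead of determining $F_*$, we only look at the way it acts on homology. The essential case is that of a target without marked points. Writing $S_g$ for the closed surface of genus $g$, we prove:

\begin{sat}\label{thm homology}
Let $g\ge4$ and $2\le h\le2^{g-1}-2$, and let $F:\CM_{g,r}\to\CM_{h,0}$ be holomorphic and not constant. Then there is an $F_*$-equivariant homomorphism $\Phi:H_1(S_g;\BZ)\to H_1(S_h;\BZ)$ preserving the intersection form.
\end{sat}

By the theorem of the fixed part, $\Phi$ makes the Jacobian of $X$ a factor of the Jacobian of $F(X)$. Jacobians have no proper factors, so Torelli's theorem identifies $F$. Theorem \ref{thm homology} in turn is derived from the following statement, in which a {\em positive multitwist} is a possibly empty product of positive powers of Dehn twists along disjoint curves.

\begin{sat}\label{thm twists}
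Let $g\ge4$ and $2\le h\le2^{g-1}-2$, and let $F:\CM_{g,r}\to\CM_{h,0}$ be holomorphic. Then $F_*$ sends the Dehn twist along any non-separating curve to a positive multitwist.
\end{sat}

Positivity is what makes the proof short. It fails for general homomorphisms, but once it is available, a trace which can be read off from the braid relation becomes a sum of squares of integers. This sum is so small that there is essentially one way to write it, and $\Phi$ appears. The genus bound serves only to make Dehn twists act unipotently on $H_1(S_h;\BZ)$.

Several of the ideas are borrowed. Showing first that twists go to multitwists, and then matching up their curves by the braid relation, is the plan of \cite{DP}; our trace computation replaces the topology needed there. The unipotence bound and its inductive proof are due to Kim and Wan \cite[Lemma 2.2]{KW}, who build on Korkmaz \cite{Korkmaz} and Brevidelli \cite{Brevidelli}; we include a complete proof of the version we need. Passing from the action on homology to Jacobians is the method of Farb's rigidity theorem for the period map, and of Hain's Hodge-theoretic proof of it, see \cite{Farb} and also \cite{Morris}.
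\medskip

Section \ref{sec background} collects the classical results on which we rely. Theorem \ref{thm twists} is proved in Section \ref{sec twists}, and Theorems \ref{thm homology} and \ref{main} in Section \ref{sec main}.

\section{Mapping class groups and families of Riemann surfaces}\label{sec background}

\subsection{Preliminaries}
Let $\Sigma$ be a compact connected oriented surface of genus at least $2$, possibly with boundary and marked points. Elements of $\Map(\Sigma)$ fix both pointwise. We write $T_c$ for the Dehn twist along $c$, and use the following facts from \cite[Chapters 1--5]{FM}.
\begin{enumerate}
\item[(a)] The twists along non-separating curves are all conjugate and generate $\Map(\Sigma)$. Twists along disjoint curves commute. If $a$ and $b$ meet once, then $T_aT_bT_a=T_bT_aT_b$ and $T_aT_b(a)=b$.
\item[(b)] The graph of non-separating curves, where two are joined if they meet once, is connected, and $\Map(\Sigma)$ is transitive on its edges. Hence an equivariant function of non-separating curves is constant as soon as it agrees on two curves meeting once.
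\item[(c)] The twist along a boundary component $d$ lies in the commutator subgroup, because $d$ belongs to a lantern whose six other curves are non-separating. In genus at least $3$ the group $\Map(\Sigma)$ is perfect.
\item[(d)] For $g\ge3$, the group $\Map_{g,r}$ is generated by the twists along a finite set $\CC$ of non-separating curves which pairwise meet at most once, whose intersection graph is a tree, and whose classes generate $H_1(S_g;\BZ)$.
\end{enumerate}
The curves in (d) are those of Humphries: a chain $c_1,\dots,c_{2g}$, a curve meeting only $c_4$ and, to account for the marked points, further curves meeting only $c_2$. See \cite[\S4.4]{FM} or \cite[Proposition 2.10]{LP}.

Recall also that $\CM_{g,r}$ is finitely covered by a smooth quasi-projective variety. For $g\ge3$ a generic Riemann surface of genus $g$ has no non-trivial automorphisms, so $\Map_{g,r}$ acts faithfully on $\CT_{g,r}$.

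\subsection{Local monodromy}
We say that $\phi\in\Map_{g,r}$ is a {\em local monodromy} if there is a holomorphic map $u:\BH^2\to\CT_{g,r}$ with $u(z+1)=\phi\cdot u(z)$. Equivalently, $\phi$ is the monodromy of a holomorphic family over the punctured disk. Opening a node, with local model $xy=t$, shows that every Dehn twist is a local monodromy. We let this fix the handedness of our twists, and we choose the sign of the intersection form so that $T_c$ acts on homology by $x\mapsto x+\langle c,x\rangle c$.

We need two classical results about elements $\phi\in\Map_{h,0}$, where $h\ge2$.
\begin{itemize}
\item If $\phi$ is a local monodromy, then $\phi^n$ is a positive multitwist for some $n\ge1$. See \cite{Imayoshi}, where such classes are called pseudo-periodic of negative type, and also \cite{ES}.
\item If $\phi$ acts trivially on $H_1(S_h;\BZ/m\BZ)$ for some $m\ge3$, then $\phi$ is pure in the sense of Ivanov \cite[Corollary 1.8]{Ivanov}. In particular, if a positive power of such a $\phi$ is a multitwist, then so is $\phi$.
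\end{itemize}
Together they give a well-known form of the criterion for stable reduction:

\begin{lem}\label{lem monodromy}
A local monodromy $\phi\in\Map_{h,0}$ which acts unipotently on $H_1(S_h;\BZ)$ is a positive multitwist.
\end{lem}

\begin{proof}
Let $\phi$ act as $1+N$ with $N$ nilpotent, and let $\phi^n$ be a positive multitwist. Then $(1+N)^n-1=N(n+\binom n2N+\cdots)$ has square zero. The second factor is invertible over $\BQ$, so $N^2=0$. Thus $\phi^m$ acts as $1+mN$, which is trivial modulo $m$. It follows that $\phi^3$ and $\phi^4$ are multitwists, necessarily along the curves of $\phi^n$. So is then $\phi=\phi^4\phi^{-3}$, and its exponents are positive because those of $\phi^n$ are.
\end{proof}

\subsection{The fixed part}
Let $F:\CM_{g,r}\to\CM_{h,0}$ be holomorphic, with $g,h\ge2$, and set
$$H=H_1(S_g;\BZ),\qquad H'=H_1(S_h;\BZ).$$
The group $\Map_{g,r}$ acts on $H$, and via $F_*$ on $H'$. Each $X\in\CT_{g,r}$ determines polarized Hodge structures on $H$ and $H'$, namely those of the Jacobians of $X$ and of $\tilde F(X)$.

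The theorem of the fixed part \cite[Theorem 7.22]{Schmid} says that, in a polarized variation of Hodge structure over a smooth quasi-projective variety, the Hodge components of a flat global section are flat. Apply it over a finite cover of $\CM_{g,r}$. We get that the Hodge components of a $\Map_{g,r}$-invariant vector in $H'_\BC$ or in $\Hom(H,H')_\BC$ do not depend on $X$, and hence are themselves invariant.

\begin{lem}\label{lem fixed}
Let $I\subset H'_\BQ$ be the subspace of $\Map_{g,r}$-invariant vectors.
\begin{enumerate}
\item We have $I\cap I^\perp=0$. If $F$ is not constant, then $I\ne H'_\BQ$.
\item Every equivariant homomorphism $\Phi:H\to H'$ is a morphism of Hodge structures at every $X\in\CT_{g,r}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The subspace $I$ is a Hodge substructure, so the polarization is non-degenerate on it. If $I=H'_\BQ$, then the Jacobian of $\tilde F(X)$ does not depend on $X$. By Torelli's theorem $\tilde F$ takes values in a single discrete orbit, so it is constant.

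(2) The components of $\Phi$ of types $(1,-1)$ and $(-1,1)$ are equivariant, and each of them kills one of the two Hodge summands of $H_\BC$. Since $H_\BC$ is an irreducible representation, both vanish.
\end{proof}

\section{Proof of Theorem \ref{thm twists}}\label{sec twists}

In view of Lemma \ref{lem monodromy}, our task is to show that twists act unipotently in small representations. We follow \cite[Lemma 2.2]{KW}, adding a direct argument for the genus $2$ case, which is a special case of \cite[Theorem 1]{Korkmaz}.

Representations are complex and finite dimensional, and we denote a twist and the operator by which it acts by the same symbol. If $a\subset\Sigma$ is non-separating, then $\Sigma_a$ is the surface obtained by cutting along $a$; its genus is one less than that of $\Sigma$. In any representation of $\Map(\Sigma)$, the group $\Map(\Sigma_a)$ preserves the eigenspaces of $T_a$, and its two new boundary twists act as $T_a$.

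\subsection{Boundary twists}

\begin{lem}\label{lem boundary}
Let $\Sigma$ have genus $k\ge2$, and let $W\ne0$ be a representation of $\Map(\Sigma)$ on which some boundary twist acts as a scalar $\mu\ne1$. Then no non-separating twist acts as a scalar, and $\dim W\ge2^k$.
\end{lem}

\begin{proof}
By (c) the image of the representation is not abelian, and by (a) this gives the first claim. We prove the second by induction on $k$.

Suppose that $k=2$ and $\dim W\le3$. Non-zero subrepresentations and quotients also have non-abelian image, hence dimension at least $2$. So $W$ is irreducible. Take curves $a,b$ meeting once, and curves $a',b'$ meeting once and disjoint from $a\cup b$. The operators $T_{a'}$ and $T_{b'}$ do not commute: otherwise they would be equal by the braid relation, and the image would be cyclic by (a) and (b). Thus $T_a$ has non-abelian centralizer, and so it has an eigenspace of dimension at least $2$, say with eigenvalue $\nu$. As $T_a$ is not scalar, we get that $\dim W=3$ and that $R_c=T_c-\nu$ has rank one for every non-separating curve $c$.

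By (b) and irreducibility, $\im R_{a'}\ne\im R_{b'}$ and $\ker R_a\ne\ker R_b$. Since $R_a$ commutes with $T_{a'}$ and $T_{b'}$, it acts by the same scalar on the two lines $\im R_{a'}$ and $\im R_{b'}=T_{a'}T_{b'}(\im R_{a'})$. Having rank one, it kills both. Hence $\ker R_a=\im R_{a'}+\im R_{b'}$. The same holds for $\ker R_b$, a contradiction.

If $k\ge3$, let $E$ be an eigenspace of a non-separating twist $T_a$. Then $0\ne E\ne W$, and the induction hypothesis applies to the representations $E$ and $W/E$ of $\Map(\Sigma_a)$. So $\dim W\ge2^{k-1}+2^{k-1}$.
\end{proof}

\subsection{Non-separating twists}

\begin{prop}\label{prop unipotent}
Let $\Sigma$ have genus $k\ge2$, and let $V$ be a representation of $\Map(\Sigma)$ in which the non-separating twists have an eigenvalue $\mu\ne1$. Then $\dim V\ge2^k-3$.
\end{prop}

\begin{proof}
For $k=2$ there is nothing to prove, so let $k\ge3$. Write $E_c=\ker(T_c-\mu)$, and choose non-separating curves $a\subset\Sigma$ and $b\subset\Sigma_a$. By Lemma \ref{lem boundary} for $\Sigma_a$, we have $\dim E_a\ge2^{k-1}$, and $T_b$ is not scalar on $E_a$. In particular $E_b\ne E_a$. These spaces have the same dimension, so $E_b\not\subset E_a$. Therefore $\mu$ is an eigenvalue of $T_b$ on $V/E_a$, and by induction $\dim V/E_a\ge2^{k-1}-3$.
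\end{proof}

\begin{proof}[Proof of Theorem \ref{thm twists}]
Let $a$ be non-separating. Since $T_a$ is a local monodromy, composing with $\tilde F$ shows that $F_*(T_a)$ is one too. As $2h<2^g-3$, Proposition \ref{prop unipotent} implies that $F_*(T_a)$ acts unipotently on $H_1(S_h;\BC)$. Now apply Lemma \ref{lem monodromy}.
\end{proof}

\section{Main results}\label{sec main}

\subsection{The action on homology}
We keep the notation $H$, $H'$ and $I$ of Lemma \ref{lem fixed}. Orient the curves of the tree $\CC$ from (d), and call two of them {\em adjacent} if they meet once. No curve is adjacent to itself.

\begin{proof}[Proof of Theorem \ref{thm homology}]
Let $a\in\CC$. By Theorem \ref{thm twists}, $F_*(T_a)$ is a product of Dehn twists along disjoint curves, where we use parallel copies to account for the exponents. Let $v_{a,1},\dots,v_{a,m}\in H'\setminus\{0\}$ be the classes of the non-separating ones, oriented arbitrarily. The number $m$ is independent of $a$ because the $T_a$ are conjugate, and $m\ge1$ because $I\ne H'_\BQ$. The twist $T_a$ acts on $H'_\BQ$ as $1+N_a$, where
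$$N_ax=\sum_i\langle v_{a,i},x\rangle\,v_{a,i},\qquad N_a^2=0.$$
For all $a,b\in\CC$ we thus have
\begin{equation}\label{eq trace}
-\Tr(N_aN_b)=\sum_{i,j}\langle v_{a,i},v_{b,j}\rangle^2.
\end{equation}
Let $V_a\subset H'_\BQ$ be the span of the $v_{a,i}$, and set $V=\sum_{a\in\CC}V_a$. From $\langle N_ax,x\rangle=\sum_i\langle v_{a,i},x\rangle^2$ we get $\ker N_a=V_a^\perp$, and hence $\im N_a=V_a$. It follows that $I=V^\perp$, so Lemma \ref{lem fixed} gives
\begin{equation}\label{eq nondegenerate}
V\cap V^\perp=0.
\end{equation}

If $a$ and $b$ are not adjacent, then $N_a$ and $N_b$ commute. Their product is then nilpotent, and \eqref{eq trace} shows that $V_a\perp V_b$.

Suppose now that $a$ and $b$ are adjacent. Since $\CC$ is a tree, none of its curves is adjacent to both, so $V_a\cap V_b\subset V\cap V^\perp=0$. Expanding the braid relation we find
$$N_a+N_aN_bN_a=N_b+N_bN_aN_b.$$
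The left side takes values in $V_a$ and the right side in $V_b$, so both vanish. This means that $-N_aN_b$ is a projection onto $V_a$, and \eqref{eq trace} becomes
$$\sum_{i,j}\langle v_{a,i},v_{b,j}\rangle^2=\dim V_a\le m.$$
On the other hand, the integral $m\times m$ matrix $(\langle v_{a,i},v_{b,j}\rangle)_{i,j}$ has no zero row, because $-N_aN_bv_{a,i}=v_{a,i}\ne0$. By symmetry it has no zero column. It is therefore a signed permutation matrix.

We can now choose vectors $w_a\in\{\pm v_{a,1},\dots,\pm v_{a,m}\}$ as follows. Make any choice at one vertex of the tree. Whenever we move outwards along an edge from $a$ to $b$, let $w_b$ be the unique choice with $\langle w_a,w_b\rangle=\langle a,b\rangle$. By the two preceding paragraphs,
\begin{equation}\label{eq relations}
\langle w_a,w_b\rangle=\langle a,b\rangle\quad\text{and}\quad N_aw_b=\langle a,b\rangle\,w_a\qquad\text{for all }a,b\in\CC.
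\end{equation}
If $\sum_bk_b[b]=0$ in $H$, then \eqref{eq relations} shows that $\sum_bk_bw_b\in V$ is killed by every $N_a$, and so it vanishes by \eqref{eq nondegenerate}. Thus $[a]\mapsto w_a$ defines a homomorphism $\Phi:H\to H'$. The two identities in \eqref{eq relations} say that $\Phi$ preserves the intersection form and commutes with the generators $T_a$.
\end{proof}

\subsection{The underlying Riemann surface}
Let $\pi:\CT_{g,r}\to\CT_{g,0}$ be the map which forgets all marked points.

\begin{prop}\label{prop closed}
If $F$ is as in Theorem \ref{thm homology}, then $h=g$ and $\tilde F=\psi\circ\pi$ for some $\psi\in\Map_{g,0}$.
\end{prop}

\begin{proof}
The intersection form on $H$ is unimodular, so $\Phi$ is injective and $H'=\Phi(H)\oplus\Phi(H)^\perp$. By Lemma \ref{lem fixed} this is, for every $X$, a splitting of polarized Hodge structures. In other words, the Jacobian of $\tilde F(X)$ is the product of the Jacobian of $\pi(X)$ with another principally polarized abelian variety. The second factor is trivial, because the theta divisor of a Jacobian is irreducible. So $h=g$, and by Torelli's theorem $\tilde F(X)$ and $\pi(X)$ are biholomorphic. The countably many analytic sets $\{\tilde F=\psi\circ\pi\}$, with $\psi\in\Map_{g,0}$, thus cover the connected manifold $\CT_{g,r}$, and one of them must be everything.
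\end{proof}

The next lemma allows us to apply this to arbitrary targets. As usual, $\CT_{1,0}$ is identified with $\CT_{1,1}$, and $\CT_{0,k}$ is a point for $k\le3$.

\begin{lem}\label{lem nonconstant}
Let $g\ge3$ and let $F:\CM_{g,r}\to\CM_{g',r'}$ be holomorphic and not constant. Then $g'\ge2$, and the induced map $\CM_{g,r}\to\CM_{g',0}$ is not constant.
\end{lem}

\begin{proof}
Suppose otherwise. Forget the marked points of the target one at a time, and consider the last non-constant map $u:\CT_{g,r}\to\CT_{g',k}$ so obtained. Its image lies either in $\CT_{1,1}$ or in a single fiber of $\CT_{g',k}\to\CT_{g',k-1}$, and such a fiber is the universal cover of a hyperbolic Riemann surface \cite{Bers}. In both cases $u$ is a holomorphic map to the unit disk, equivariant under a homomorphism $\Map_{g,r}\to\PSL_2\BR$.

This homomorphism is trivial. If it were not, all non-separating twists would have non-trivial image. Commutation is transitive among non-trivial elements of $\PSL_2\BR$, and any two adjacent curves of $\CC$ are disjoint from a common non-separating curve. So the image would be abelian, whereas $\Map_{g,r}$ is perfect.

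Thus $u$ descends to a bounded holomorphic function on a connected smooth quasi-projective variety. By Riemann's extension theorem it is constant, a contradiction.
\end{proof}

\subsection{The marked points}
It remains to locate the marked points of the target. One could appeal to the work of Hubbard \cite{Hubbard} and of Earle and Kra \cite{EK} on sections of the universal curve, but equivariance permits a direct argument. Its last step is the usual reason why the Birman sequence does not split \cite{FM}.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem nonconstant} and Proposition \ref{prop closed} we have $g'=g$, and we can choose $\tilde F:\CT_{g,r}\to\CT_{g,r'}$ to commute with the projections to $\CT_{g,0}$. Then $F_*$ commutes with the projections to $\Map_{g,0}$, since this group acts faithfully on $\CT_{g,0}$.

Let $Z_r$ be the quotient of $\CT_{g,r}$ by the kernel of $\Map_{g,r}\to\Map_{g,0}$. This is the manifold of tuples $(C;x_1,\dots,x_r)$, where $C\in\CT_{g,0}$ and the $x_i\in C$ are distinct. The map $\tilde F$ descends to a $\Map_{g,0}$-equivariant holomorphic map
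$$Z_r\to Z_{r'},\qquad(C;x_1,\dots,x_r)\mapsto(C;y_1,\dots,y_{r'}).$$
We claim that each $y=y_j$ is identically equal to some $x_i$.

If not, there is a dense set of points in $Z_r$ at which $\Aut(C)$ is trivial and $y\notin\{x_1,\dots,x_r\}$. Starting at such a point, move only $x_i$. Then $y$ becomes a holomorphic map to $C$, defined on the complement of a finite subset of $C$. It extends to all of $C$, because the target is compact and hyperbolic. By the Riemann-Hurwitz formula the extension is constant or an automorphism. It is not the identity, so it is constant. Hence the derivatives of $y$ with respect to the $x_i$ vanish on a dense set, and thus everywhere. Since configuration spaces of $C$ are connected, $y=y(C)$ depends only on $C$. Equivariance now implies, for every $C\in\CT_{g,0}$, that $\Aut(C)$ fixes the point $y(C)$ and is therefore cyclic. This is false for the curve $w^2=z^{2g+2}-1$, which has the automorphisms $(z,w)\mapsto(\pm z,\pm w)$. The claim follows.

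So $y_j=x_{i_j}$, and the indices $i_j$ are distinct because the points $y_j$ are. In particular $r'\le r$. Up to a deck transformation of $\CT_{g,r'}\to Z_{r'}$, the map $\tilde F$ agrees with the lift of the corresponding forgetful map. This lift is surjective and $\Map_{g,r'}$ acts faithfully, so the two homomorphisms agree as well. Thus $F$ is forgetful.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAS} S. Antonakoudis, J. Aramayona and J. Souto, {\em Holomorphic maps between moduli spaces}, Ann. Inst. Fourier 68 (2018).

\bibitem{Bers} L. Bers, {\em Fiber spaces over Teichm\"uller spaces}, Acta Math. 130 (1973).

\bibitem{Brevidelli} T. Brevidelli, {\em On the kernels of mapping class group representations of dimension at most $g(g-1)$}, arXiv:2612.01997.

\bibitem{DP} R. De Pool, {\em Homomorphisms between pure mapping class groups}, arXiv:2410.18796.

\bibitem{DS} R. De Pool and J. Souto, {\em Holomorphic maps between moduli spaces II}, arXiv:2412.01257.

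\bibitem{EK} C. Earle and I. Kra, {\em On sections of some holomorphic families of closed Riemann surfaces}, Acta Math. 137 (1976).

\bibitem{ES} C. Earle and P. Sipe, {\em Families of Riemann surfaces over the punctured disk}, Pacific J. Math. 150 (1991).

\bibitem{Farb} B. Farb, {\em Global rigidity of the period mapping}, arXiv:2105.13178.

\bibitem{FM} B. Farb and D. Margalit, {\em A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Hubbard} J. Hubbard, {\em Sur les sections analytiques de la courbe universelle de Teichm\"uller}, Mem. Amer. Math. Soc. 166 (1976).

\bibitem{Imayoshi} Y. Imayoshi, {\em A construction of holomorphic families of Riemann surfaces over the punctured disk with given monodromy}, in Handbook of Teichm\"uller theory II, European Mathematical Society, 2009.

\bibitem{Ivanov} N. Ivanov, {\em Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, American Mathematical Society, 1992.

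\bibitem{KW} I. Kim and X. Wan, {\em Dimensions and rigidity of complex representations of mapping class groups}, arXiv:2612.25682.

\bibitem{Korkmaz} M. Korkmaz, {\em Low-dimensional linear representations of mapping class groups}, J. Topol. 16 (2023).

\bibitem{LP} C. Labru\`ere and L. Paris, {\em Presentations for the punctured mapping class groups in terms of Artin groups}, Algebr. Geom. Topol. 1 (2001).

\bibitem{Morris} N. Morris, {\em Rigidity for families of abelian varieties over $\CM_{g,n}$}, arXiv:2611.18959.

\bibitem{Schmid} W. Schmid, {\em Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem{Shiga} H. Shiga, {\em On monodromies of holomorphic families of Riemann surfaces and modular transformations}, Math. Proc. Cambridge Philos. Soc. 122 (1997).

\end{thebibliography}

\end{document}
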